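\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{hall}{Hall's Theorem}

\title{From Strongish Planted Clique to Densest $k$-Subgraph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manurangsi, Rubinstein and Schramm (ITCS 2021) showed that, under the
\emph{Strongish Planted Clique Hypothesis (SPCH)}, Densest $k$-Subgraph has no
fixed-parameter tractable $o(k)$-approximation, even on graphs that contain a
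$k$-clique. We give a simpler, self-contained proof. The reduction randomly colors the
vertices of a graph product, so completeness is the pigeonhole principle. For soundness,
Hall's theorem shrinks overlapping vertex sets to disjoint ones, after which the relevant
events in the random graph are independent.

The same argument recovers their $n^{\Omega(k)}$ running time bound for constant-factor
approximation. We also derive their $2^{o(k)}$ inapproximability of Densest
$k$-Subhypergraph from a single counting inequality.
\end{abstract}

\section{Introduction}

Tight lower bounds in parameterized approximation often rest on assumptions that specify
how much time a hard problem needs. This paper revisits one such lower bound, for Densest
$k$-Subgraph, and shows that it takes very little machinery.

\paragraph{Densest $k$-Subgraph}
The input is a graph and an integer $k$, and the task is to choose $k$ vertices that span
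the largest number of edges. Picking $\lfloor k/2\rfloor$ edges and their endpoints
already achieves ratio $O(k)$. The question is whether any asymptotic improvement is
possible in fixed-parameter tractable (FPT) time, that is, in time $f(k)\cdot\poly(n)$.

\paragraph{Planted Clique}
Let $\cG(n,\frac12)$ be the uniform distribution on graphs with vertex set $[n]$, and let
$\cG(n,\frac12,\kappa)$ be the result of adding a clique on $\kappa$ random vertices.
When $\kappa$ is a fixed positive power of $n$, exhaustive search for a clique on
$\lceil 3\log n\rceil$ vertices tells the two apart in time $n^{O(\log n)}$.

\subsection*{Strongish Planted Clique Hypothesis}

Manurangsi, Rubinstein and Schramm~\cite{MRS21} conjectured that this exponent has the
right order of growth.

\begin{hypothesis}[SPCH~\cite{MRS21}]\label{hyp:spch}
For some constant $\delta\in(0,\frac12)$, no algorithm with running time $n^{o(\log n)}$
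accepts $\cG(n,\frac12,\lceil n^\delta\rceil)$ with probability at least $2/3$ while
accepting $\cG(n,\frac12)$ with probability at most $1/3$.
\end{hypothesis}

\subsection{Our Contributions: Simpler proofs of hardness from SPCH}

Our main contribution is a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem~2]{MRS21}}]\label{thm:main}
Assume SPCH, and let $f$ be any function. Then Densest $k$-Subgraph on $n$-vertex graphs
has no $o(k)$-approximation running in time $f(k)\cdot\poly(n)$. This remains true with
\emph{perfect completeness}, that is, on inputs promised to contain a $k$-clique.
\end{theorem}

The proof occupies Sections~\ref{sec:product} and~\ref{sec:main}, and the only outside
result it uses is Hall's marriage theorem. Two further theorems of~\cite{MRS21} then take
a few lines each. The first is the case of constant $g$ in the following statement.

\begin{theorem}\label{thm:time}
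Assume SPCH, let $f$ be any function, and let $1\le g(k)=o(k)$. Then Densest $k$-Subgraph
has no $g(k)$-approximation running in time $f(k)\cdot n^{o(k/g(k))}$, even with perfect
completeness.
\end{theorem}

The second concerns \emph{Densest $k$-Subhypergraph}, where one seeks $k$ vertices of a
hypergraph that contain the largest number of hyperedges.

\begin{theorem}[{\cite[Theorem~15]{MRS21}}]\label{thm:hyper}
Assume SPCH, and let $f$ be any function. Then Densest $k$-Subhypergraph has no
$2^{o(k)}$-approximation running in time $f(k)\cdot\poly(n)$.
\end{theorem}

\subsection{Techniques}

The proof in~\cite{MRS21} uses the randomized graph product of Berman and
Schnitger~\cite{BS89}. Its vertices are randomly sampled sets of about $\ell$ vertices of
the planted clique instance $G$, and two sets are adjacent when their union is a clique.
Completeness comes from a Chernoff bound. The difficulty is soundness: the sets overlap,
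so many edges of the product may rest on the same edges of $G$.

That proof controls the overlaps in several steps. It shows that the sampled sets form a
\emph{disperser}, meaning that any few of them have a large union, and conditions on this
event. It passes from a dense subgraph to one of large minimum degree. It then applies
the disperser property twice, to the whole subgraph and to each neighborhood, and counts
degrees to bound the number of distinct edges forced in $G$. A union bound over subgraphs
of the product finishes the argument.

Our main observation is that the overlaps can simply be removed. The disperser property
is exactly \emph{Hall's condition}, so each set can be shrunk to a subset of a fixed size
$r$ in such a way that the subsets are pairwise disjoint. Each edge of the product now
forces $r^2$ edges of $G$ that belong to it alone. The minimum-degree subgraph, the
neighborhood argument and the degree count all disappear. So does the conditioning,
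because the resulting configuration is described in terms of $G$ only.

We also replace sampling by \emph{coloring}. We keep all $\ell$-sets, color them at
random, and allow edges only within a color class. Completeness then holds for every
coloring, and no tail bound is needed.

Two first-moment estimates remain, one for the coloring and one for $G$. Both have
counterparts in~\cite{MRS21}. In our parametrization they are the same calculation: there
are at most $(2^kn)^{rt}$ configurations involving $t$ sets, and each occurs with
probability at most $n^{-2rt}$.

\subsection{Discussion and Open Questions}

The coloring is the only randomness in our reduction, and we need only that each color
class be a disperser. Is there an explicit coloring with an equally short analysis? It
would give a deterministic reduction of comparable simplicity. Our argument does not
address the question, raised in~\cite{MRS21}, of hardness within a factor
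$n^{\Omega(1)}$.

\subsection{Other Related Works}

\paragraph{Densest $k$-Subgraph.}
The proof in~\cite{MRS21} is the only earlier proof of Theorem~\ref{thm:main} that we
know. Before it, Alon et al.~\cite{AAMMW11} obtained hardness of approximation from
planted clique using a full graph product, and Chalermsook et al.~\cite{CCKLMNT17} ruled
out FPT ratios $k^{o(1)}$ under Gap-ETH. The hardness result of~\cite{MRS21} has recently
been applied to Densest At-Least-$k$-Subgraph~\cite{LMT26} and to local algorithms for
bipartite densest subgraph~\cite{KLLW26}. The former application needs soundness for all
sets of \emph{at most} $k$ vertices, which our Lemma~\ref{lem:sound} also provides.

\paragraph{$k$-Clique.}
Strong FPT inapproximability of $k$-Clique has recently been derived from worst-case
assumptions~\cite{CLZ26,Lae26}. Those theorems bound the clique number in the soundness
case. They do not give Theorem~\ref{thm:main}, since a graph with small clique number can
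have very dense subgraphs.

\paragraph{Dispersers and matchings.}
The disperser view of graph products appears in~\cite{BS89,Zuc96,CCKLMNT17}. Turning
expansion into disjoint neighborhoods by Hall's theorem is a standard device, used for
instance in the analysis of LP decoding~\cite{FMSSW07}. Hashing followed by the
pigeonhole principle is standard too. What we add is their use in this reduction.

\subsection*{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. An \emph{$\ell$-set} is a
subset of $[n]$ of size $\ell$. We use Hall's theorem~\cite{Hal35} in the following form,
which is the usual statement applied to a list containing $r$ copies of each set.

\begin{hall}
Let $r$ be a positive integer and let $S_1,\dots,S_t$ be finite sets such that
$|\bigcup_{i\in I}S_i|\ge r|I|$ for every $I\subseteq[t]$. Then there are pairwise
disjoint sets $R_i\subseteq S_i$, $i\in[t]$, each of size $r$.
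\end{hall}

\section{Randomly Colored Graph Product}\label{sec:product}

Fix $\delta\in(0,1)$. The reduction has two integer parameters
$1\le d\le k\le\frac12\log n$, where $d$ will be the bound on edges per vertex in the
soundness case. Set
\[
r=\left\lceil \frac{2\log n}{d}\right\rceil,\qquad
\ell=\left\lceil \frac{10}{\delta}\right\rceil r=O\!\left(\frac{\log n}{d}\right).
\]
Throughout, $n$ is large enough, in terms of $\delta$ alone, that
$\ell\le n^{\delta/2}$ and $rk\le n$.

\begin{framed}
\noindent\textbf{Randomly Colored Graph Product}\\
\textbf{Input:} A graph $G$ on $[n]$.\\
\textbf{Output:} A graph $G'$ whose vertices are all the $\ell$-sets.
\begin{enumerate}
\item Give each $\ell$-set one of $n^{4r}$ colors, uniformly and independently.
\item Join two distinct $\ell$-sets if they have the same color and their union is a
clique of $G$.
\end{enumerate}
\end{framed}

\noindent The graph $G'$ has at most $n^\ell$ vertices and is built in time
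$n^{O(\ell)}$.\footnote{To sample colors with fair coins, round their number up to a
power of two. Both lemmas below are unaffected.}

\subsection{Completeness}

\begin{lemma}[Completeness]\label{lem:complete}
If $G$ has a clique on at least $n^\delta$ vertices, then $G'$ has a $k$-clique for every
coloring.
\end{lemma}

\begin{proof}
The number of $\ell$-sets inside the clique is at least
$(n^\delta/\ell)^\ell\ge n^{\delta\ell/2}\ge n^{5r}\ge k\cdot n^{4r}$. Some $k$ of them
share a color, and these are pairwise adjacent in $G'$.
\end{proof}

\subsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
Let $G\sim\cG(n,\frac12)$. With probability at least $1-4/\sqrt n$, every nonempty set
$X$ of at most $k$ vertices of $G'$ spans fewer than $d|X|$ edges.
\end{lemma}

\begin{proof}
For $2\le t\le k$, consider two bad events.
\begin{itemize}
\item[$A_t$:] \emph{Some $t$ distinct $\ell$-sets of the same color lie inside a set of
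size $rt$.}

There are at most $n^{rt}$ choices for the enclosing set, and at most $2^{rt\cdot t}$
choices for $t$ subsets of it. The chosen sets all get the same color with probability
$n^{-4r(t-1)}\le n^{-2rt}$.

\item[$B_t$:] \emph{There are pairwise disjoint $r$-sets $R_1,\dots,R_t$ and a graph $F$
on $[t]$ with at least $dt$ edges such that, for every edge $ij$ of $F$, all $r^2$ pairs
between $R_i$ and $R_j$ are edges of $G$.}

There are at most $n^{rt}$ choices for the sets, and at most $2^{t^2}$ choices for $F$.
By disjointness, each choice prescribes at least $dt\cdot r^2$ distinct edges. They all
appear in $G$ with probability at most $2^{-dtr^2}\le n^{-2rt}$.
\end{itemize}
In both cases there are at most $(2^kn)^{rt}$ choices, so each event has probability at
most $(2^k/n)^{rt}\le n^{-t/2}$. Hence the probability that any bad event occurs is at
most $2\sum_{t\ge1}n^{-t/2}\le4/\sqrt n$.

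Suppose that none occurs, and that some nonempty $X$ with $|X|\le k$ spans at least
$d|X|$ edges. No edge joins different colors, so some nonempty color class
$\{S_1,\dots,S_t\}$ of $X$ spans at least $dt$ edges. In particular $t\ge2$. Any $j$ of
these sets have a union of size at least $rj$: for $j=1$ because $\ell\ge r$, and for
$j\ge2$ because $A_j$ does not occur. Hall's theorem therefore gives pairwise disjoint
$r$-sets $R_i\subseteq S_i$. Whenever $S_i$ and $S_j$ are adjacent, their union is a
clique of $G$, so all pairs between $R_i$ and $R_j$ are edges of $G$. Thus $B_t$ occurs,
a contradiction.
\end{proof}

\section{Tight Inapproximability and Running Time Bounds}

\subsection{Densest $k$-Subgraph}\label{sec:main}

It remains to let $k$ grow slowly with $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\bA$ achieves ratio $g(k)=o(k)$ in time $f(k)\cdot N^c$ on $N$-vertex graphs
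containing a $k$-clique, where $g\ge1$ and $c$ is a positive integer. Let $\delta$ be as
in Hypothesis~\ref{hyp:spch}. Given a graph $G$ on $[n]$, let $k$ be the largest integer
with $k\le\frac12\log n$ and $f(k)\le n$, and put
\[
d=\left\lfloor\frac{k-1}{2g(k)}\right\rfloor\le k .
\]
As $n\to\infty$ we have $k\to\infty$, and therefore $d\to\infty$.\footnote{As
in~\cite{MRS21}, the parameters are chosen here in terms of $f$ and $g$.
Appendix~\ref{app:uniform} shows how the distinguisher can find suitable values itself,
even if $f$ and $g$ are not computable.} Build $G'$, run $\bA$ on $(G',k)$ for at most
$n^{c\ell+1}$ steps, and accept if and only if it returns $k$ vertices spanning at least
$dk$ edges.

\medskip\noindent\textbf{Completeness:} If
$G\sim\cG(n,\frac12,\lceil n^\delta\rceil)$, then $G'$ has a $k$-clique by
Lemma~\ref{lem:complete}. So $\bA$ finishes in time and returns $k$ vertices spanning at
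least $\binom k2/g(k)\ge dk$ edges. We accept with probability $1$, or at least $2/3$ if
$\bA$ is a bounded-error randomized algorithm.

\medskip\noindent\textbf{Soundness:} If $G\sim\cG(n,\frac12)$, then by
Lemma~\ref{lem:sound} we accept with probability at most $4/\sqrt n$.

\medskip\noindent The total running time is
$n^{O(c\ell)}=n^{O((c/d)\log n)}=n^{o(\log n)}$, contradicting
Hypothesis~\ref{hyp:spch}.
\end{proof}

\subsection{Running Time Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The proof above uses nothing about the positive integer $c$ except that $c/d\to0$. Since
$d=\Theta(k/g(k))$, it applies unchanged to an exponent $c=c(k)=o(k/g(k))$.
\end{proof}

\subsection{Densest $k$-Subhypergraph}

We use the hypergraph of cliques, as in~\cite{MRS21}. That paper goes through $k$-Biclique
and a generalization of the K\H{o}v\'ari--S\'os--Tur\'an theorem. Counting edges directly
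avoids both.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Suppose that an FPT algorithm achieves ratio $2^s$, where $s=s(k)=o(k)$ is a positive
integer. We may take $k$ large enough that $4s\le k$. Given an $N$-vertex graph $H$ with
a $k$-clique, run the algorithm on the hypergraph whose hyperedges are the $2s$-cliques
of $H$. It returns $k$ vertices containing at least $2^{-s}\binom{k}{2s}$ such cliques.
Let $m$ be the number of edges of $H$ that these vertices span. An ordered $2s$-clique
$(v_1,\dots,v_{2s})$ is determined by the $s$ oriented edges $(v_{2i-1},v_{2i})$, so
\[
(2m)^s\;\ge\;2^{-s}\,(2s)!\binom{k}{2s}\;\ge\;2^{-s}(k/2)^{2s}.
\]
Hence $m\ge k^2/16$. This is an $8$-approximation for Densest $k$-Subgraph with perfect
completeness. It runs in time $f'(k)\cdot N^{O(s)}=f'(k)\cdot N^{o(k)}$ for some function
$f'$, contradicting Theorem~\ref{thm:time}.
\end{proof}

\appendix

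\section{Choosing the parameters uniformly}\label{app:uniform}

The test in Section~\ref{sec:main} depends on $f$ and $g$ only through the integers
$c,d,k$. If $f$, $g$ and $c$ are computable functions of $k$, we consider only those $k$
at which they can be evaluated within $n$ steps. The largest eligible $k$ still tends to
infinity, so the proof is unchanged.

For arbitrary functions, the distinguisher can find the parameters by experiment. (A
similar issue is handled in~\cite{Lae26} by running all parameter choices in parallel.)
First let $\bA$ be deterministic, and run the reduction with a fixed rational
$\delta'\in(0,\delta]$ in place of $\delta$. Every triple of integers
$1\le c\le d\le k\le\frac12\log n$ defines a test. That test takes time
$n^{O((c/d)\log n)}$, and by Lemma~\ref{lem:sound} it accepts $\cG(n,\frac12)$ with
probability at most $4/\sqrt n$.

Go through these $O(\log^3n)$ triples in order of increasing $c/d$. Run each test on $n$
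fresh samples from $\cG(n,\frac12,\kappa)$ for every integer $\kappa$ between
$n^{\delta'}$ and $n$. Stop at the first test that accepts all of its samples, and apply
it to the real input.

For large $n$, the triple chosen in Section~\ref{sec:main} is on the list, and its test
accepts every sample by Lemma~\ref{lem:complete}. The search stops no later than this
triple, for which $c/d\to0$, so it always takes time $n^{o(\log n)}$. The probability of
selecting a test that accepts $\cG(n,\frac12,\lceil n^\delta\rceil)$ with probability
below $0.9$ is $O(0.9^n\log^3n)$. Thus the distinguisher accepts the planted distribution
with probability at least $0.9-o(1)$, and accepts $\cG(n,\frac12)$ with probability at
most $4/\sqrt n$.

If $\bA$ is randomized and the functions are not computable, let each test run $\bA$
independently $n$ times and accept if any run succeeds. The search then passes the good
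triple with probability at most $n^23^{-n}$, and it never costs more than
$n^{O(\log n)}$. In this one case the bound $n^{o(\log n)}$ is on the expected running
time. Finally, for Theorem~\ref{thm:hyper}, the integer $s\le k$ is included in the
search as a fourth parameter.

\end{document}
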